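# Sundman transformations, billiards and the solitary waves of the NRT nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The traveling wave equation of the Nobre–Rego-Monteiro–Tsallis (NRT) nonlinear Schrödinger equation with a constant potential $\lambda$ was recently integrated, locally and in parametric form, by generalized Sundman transformations. We study these solutions on the whole real line. The inverse transformation is a Schwarz–Christoffel map, which turns the waves into billiard orbits in a generalized triangle or a polygonal spiral. For every real $q\ne1,2$, every $\lambda$ and every nonzero velocity, we decide whether there are solitary waves other than the known Lorentzian ones. There are no solitary waves for $q<1$. The Lorentzian waves are the only ones exactly when $1<q<2$ and $\lambda\le0$. In all other cases the solitary waves fill a set of positive measure. Square-integrable solitary waves exist exactly for $1<q<4$, whereas Lorentzian ones require $q<3$. We also extend the shift in $q$ to arbitrary source terms and obtain the auxiliary field.

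## 1 Introduction

A Sundman transformation [1] simplifies a differential equation by replacing the independent variable with one that depends on the solution. The result is a local parametric formula. When the unknown is complex, the physical real line becomes an unknown curve in the plane of the new variable. The formula then does not say whether the solution exists on the whole line, or whether it decays.

Gordoa, Pickering, Puertas-Centeno and Toranzo [2] introduced the generalized Sundman transformations (GSTs) $Y=y^\alpha y'^\beta$, $ds=y^ay'^b\,dx$. In this paper we solve the global problem for their principal application.

The NRT equation [3] arose in nonextensive statistical mechanics. With a source $\Xi(\psi)$, and in units $\hbar=2m=1$, the wave function and its auxiliary field satisfy [4, 5]
$$
i\psi_t=-\frac{(\psi^{2-q})_{xx}}{2-q}+\Xi,\qquad i\Phi_t=\psi^{1-q}\Phi_{xx}-\Xi_\psi\Phi,\qquad q\in\mathbb R\setminus\{1,2\}. \tag{1.1}
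$$
Put $\xi=x-vt$ and $z=i\xi$. We assume $v\neq0$, and so without loss of generality $v>0$. With primes denoting $d/dz$, traveling waves obey
$$
v\psi'=(\psi^{1-q}\psi')'+\Xi. \tag{1.2}
$$

The free case $\Xi=0$ was treated in [6, 7]. For the constant potential $\Xi=\lambda\psi^q$, Rego-Monteiro [5] studied the $q$-exponential solutions and found a Lorentzian energy density. The general local solution was obtained in [2], together with a transformation that shifts $q$ for a particular class of sources. The auxiliary field was left there as an open problem. GSTs have since been applied to nonlinear oscillators [8]. To our knowledge, it has not been determined which solutions of (1.2) are solitary waves.

Our main result, Theorem 2, is summarized in the following table of solitary waves. Here $\lambda_*=v^2/4$, which is $mv^2/2$ in physical units.

| | $\lambda<0$ | $\lambda=0$ | $0<\lambda\le\lambda_*$ | $\lambda>\lambda_*$ |
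|---|---|---|---|---|
| $q<1$ | none | none | none | none |
| $1<q<2$ | Lorentzian only | Lorentzian only | every wave | positive measure |
| $q>2$ | every wave | an open set | every wave | every wave |

In addition, Theorem 1 extends the shift in $q$ to every source and gives the auxiliary field.

Two of our tools have precedents. For real fronts, Engler [9] related quasilinear and semilinear diffusion by the change of variable used in Theorem 1. The link between homogeneous vector fields on $\mathbb C^2$ and polygonal billiards is due to Valdez [10] and Leyvraz [11], and Abate and Tovena [12] developed the corresponding theory of meromorphic connections. Proposition 1 is an instance of that link. The classification rests on the further analysis of the unbounded tables in Section 3.

Section 2 constructs the billiard tables, and Section 3 studies their orbits. Section 4 contains the results on the NRT equation, and Section 5 lists some open problems.

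## 2 Sundman transformations and billiard tables

### 2.1 Definitions and basic properties

In Sections 2 and 3 we take $\Xi=\lambda\psi^q$. We use the GST $P=\psi^{-q}\psi'$, $ds=\psi^{q-1}dz$. The function $P$ is the reciprocal of the one used in [2, Sec. 4.4]. Write
$$
\nu=q-1,\qquad u=\psi^{-\nu},\qquad Q(P)=P^2-vP+\lambda .
$$
Since $\psi^{1-q}\psi'=P\psi$, Eq. (1.2) is equivalent to
$$
u_\xi=-i\nu P,\qquad uP_\xi=-iQ(P). \tag{2.1}
$$

**Definition 1.** A *wave* is a solution $\psi$ that is defined and nonzero for all real $\xi$, with powers taken from a continuous branch of $\log\psi$. It is *solitary* if $\psi\to0$ as $\xi\to\pm\infty$. Measure always means Lebesgue measure on the initial data $(u,P)(0)\in(\mathbb C\setminus\{0\})\times\mathbb C$.

If $Q(P)$ vanishes at one point, then $P$ is constant and $u=u_0-i\nu P\xi$. For $P\ne0$ these are the $q$-exponentials. We call such waves *Lorentzian*, because $|\psi|^{2\nu}$ is a Lorentzian function of $\xi$. (In [5] the term refers to the energy density.) They exist for every $\lambda$, since $Q$ has a nonzero root. They are solitary exactly when $q>1$, and square-integrable exactly when $1<q<3$.

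Solutions with $Q(P)\neq0$ will be called *nondegenerate*. Define
$$
U=\exp\int\frac{\nu P\,dP}{Q},\qquad Z=\int\frac{U\,dP}{Q}.
$$
Along a nondegenerate solution, (2.1) gives
$$
u=c\,U(P),\qquad Z_\xi=-i/c, \tag{2.2}
$$
with $c$ constant. The function $Z$ is the quadrature that inverts the GST.

**Lemma 1 (Tails).** Consider a nondegenerate wave as $\xi\to+\infty$ or as $\xi\to-\infty$.

(a) If $P\to p\in\mathbb C\setminus\{0\}$, then $|u|\to\infty$ and $|\psi|\sim C|\xi|^{-1/(q-1)}$.

(b) If $P\to\infty$, then $q>2$ and $|\psi|\sim C|\xi|^{-1/(q-2)}$.

*Proof.* Part (a) follows from $u_\xi\to-i\nu p$. For large $P$ we have $u=c'P^\nu(1+O(1/P))$. Hence
$$
(P^{\nu-1})_\xi=K\,(1+O(1/P)),\qquad K=-i(\nu-1)/c'\neq0, \tag{2.3}
$$
where the error term is a fixed function of $P$. If $P\to\infty$, then $P^{\nu-1}\sim K\xi$, which forces $\nu>1$. Finally, $|\psi|=|u|^{-1/\nu}\sim C/|P|$. ∎

### 2.2 The inverse transformation as a Schwarz–Christoffel map

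Let $w$ range over the closed upper half-plane. There are three cases.

* **$\lambda<\lambda_*$.** Put $w=P$, and let $p_1>p_2$ be the roots of $Q$. Then
$$
U=(w-p_1)^{\theta_1}(w-p_2)^{\theta_2},\qquad \frac{dZ}{dw}=(w-p_1)^{\theta_1-1}(w-p_2)^{\theta_2-1},
$$
$$
\theta_{1,2}=\frac\nu2\left(1\pm\frac1{\sqrt{1-\lambda/\lambda_*}}\right). \tag{2.4}
$$
* **$\lambda=\lambda_*$.** Put $w=P$ and $p=v/2$. Then $U=(w-p)^\nu e^{-\nu p/(w-p)}$ and $dZ/dw=U/(w-p)^2$.
* **$\lambda>\lambda_*$.** Put $P=v/2-\kappa\cot w$, where $\kappa=\sqrt{\lambda-\lambda_*}$. This is the universal covering of the upper half of the $P$-plane with the root of $Q$ removed. With $\mu=v/(2\kappa)$, we have $U=e^{\nu\mu w}(\sin w)^{-\nu}$ and $dZ/dw=U/\kappa$.

**Definition 2.** The *table* $T$ is this half-plane with the flat metric $|dZ|$, after removal of the points where $Q(P)=0$ or $P=\infty$.

Between removed points the argument of $dZ/dw$ is constant on the real axis, so $T$ has straight sides. Each point over $P=\infty$ is a vertex of angle $\pi\theta_0$, where
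$$\theta_0=1-\nu=2-q.$$
For $\lambda<\lambda_*$, the table is a generalized triangle with angles $\pi\theta_0,\pi\theta_1,\pi\theta_2$, and $\theta_0+\theta_1+\theta_2=1$. As usual [13], a negative angle denotes a vertex at infinity whose sides diverge.

**Proposition 1.** Up to the symmetries of (2.1), the nondegenerate solutions are the unit-speed billiard orbits in $T$, and $|\psi|=|U|^{-1/\nu}$ along the orbit. A solution is a wave exactly when its orbit is defined for all $\xi$.

*Proof.* System (2.1) is invariant under
$$(u,P)(\xi)\mapsto\big(ru(\xi/r),P(\xi/r)\big)\quad(r>0)\qquad\text{and}\qquad(u,P)\mapsto(-\bar u,\bar P).$$
The first symmetry lets us take $|c|=1$ in (2.2), so that $Z$ moves along a straight line at unit speed. We apply the second whenever $P$ crosses the real axis. It preserves $|u|$ and conjugates $P_\xi$, which is the law of reflection because $Z$ is conformal.

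If $P$ is tangent to the real axis, the solution is fixed by the second symmetry and runs along a side. We count this as an orbit without reflections. By (2.2), the solution can be continued as long as the orbit can. ∎

For $\lambda>\lambda_*$ put
$$\gamma=\pi\nu,\qquad \rho=e^{\pi\nu\mu},\qquad \Lambda=\rho e^{i\gamma}.$$
Then $U(w+\pi)=\Lambda U(w)$. Since $\Lambda\ne1$, we can normalize $Z$ by $Z(w+\pi)=\Lambda Z(w)$. Let $(r,\vartheta)$ be polar coordinates on the Riemann surface of the logarithm, with center $O$. On this surface $\Lambda$ acts by $(r,\vartheta)\mapsto(\rho r,\vartheta+\gamma)$.

**Lemma 2 (Spiral tables).** Let $\lambda>\lambda_*$.

(a) The function $Z/U$ is bounded outside any $\varepsilon$-neighborhood of $\pi\mathbb Z$. If $0<\nu<1$, it is bounded on $T$.

(b) If $0<\nu<1$, then $T$ is the union of the triangles $OA_nA_{n+1}$, $n\in\mathbb Z$, where $A_n=\Lambda^nA_0$.

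(c) If $\nu>1$, then up to a similarity $T$ is the complement of the half-planes $\Lambda^nH$, where $H=\{r\cos\vartheta>1,\ |\vartheta|<\pi/2\}$.

*Proof.* Up to a constant factor, $U=e^{\nu(\mu+i)w}(1-e^{2iw})^{-\nu}$. Termwise integration shows that the periodic function $Z/U$ has a finite limit as $\operatorname{Im}w\to\infty$. If $0<\nu<1$, it also tends to $0$ at the points of $\pi\mathbb Z$. This proves (a).

Let $T'$ be the region described in (b) or (c). All its vertices have angle $\pi\theta_0$, and its interior modulo $\Lambda$ is conformally a punctured disc. Hence there is a conformal map $Y$ of the half-plane onto $T'$ that sends $\pi\mathbb Z$ to the vertices and satisfies
$$\log Y=\nu(\mu+i)w+g(e^{2iw}),$$
with $g$ holomorphic in the unit disc.

We now use the reflection argument that proves the Schwarz–Christoffel formula [13]. It continues $Y_{ww}/Y_w$ to a $\pi$-periodic meromorphic function whose only poles are simple, lie at $\pi\mathbb Z$ and have residue $-\nu$. This function tends to $\nu(\mu\pm i)$ as $\operatorname{Im}w\to\pm\infty$. By Liouville's theorem it equals $\nu(\mu-\cot w)=Z_{ww}/Z_w$. Both $Y$ and $Z$ are multiplied by $\Lambda$ under $w\mapsto w+\pi$, so they are proportional. ∎

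A *chord* is the part of an orbit between two consecutive reflections. It *cuts off* a vertex if it joins the two sides of that vertex. Its *lean* $\chi\in(-\pi/2,\pi/2)$ is then the angle between its initial velocity and the inner normal, counted positive toward that vertex.

**Lemma 3 (Chords).**

(a) If $\lambda>\lambda_*$ and $q<1$, there are no chords.

(b) If $\lambda\le\lambda_*$ or $q>2$, every chord cuts off a vertex whose angle $\pi\theta$ satisfies $|\theta|<1$. For $\lambda=\lambda_*$ this is the vertex $P=\infty$.

(c) Suppose that chord $k$ cuts off a vertex of angle $\pi\theta$. If chord $k+1$ cuts off the same vertex, then $\chi_{k+1}=\chi_k-\pi\theta$. If it cuts off a different vertex, which we call a *switch*, then $\chi_{k+1}=\pi\theta-\chi_k$.

*Proof.* The function $Z$ is injective along a chord. The chord is therefore a simple arc in the $w$-plane, with real endpoints $w_-<w_+$. Let $\phi,\phi'\in(0,\pi)$ be its angles with the interval $[w_-,w_+]$.

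By the theorem of turning tangents, its tangent turns through $-(\phi+\phi')$ from $w_-$ to $w_+$. Since $\arg dZ$ is constant along it,
$$
\phi+\phi'=\arg Z_w(w_+)-\arg Z_w(w_-).
$$

For $\lambda>\lambda_*$, the right side is $\pi\nu n$, where $n$ is the number of points of $\pi\mathbb Z$ in the interval. This is impossible if $\nu<0$, and it forces $n=1$ if $\nu>1$.

For $\lambda\le\lambda_*$, the interval must contain a root of $Q$. If it contains only the simple root $p_j$, the right side is $\pi(1-\theta_j)$. If it contains both roots or the double root, the right side is $\pi(2-\nu)$. The chord then cuts off $P=\infty$, and the supplementary angles add up to $\pi(1-\theta_0)$.

In each case the two angles on the side of the vertex add up to $\pi(1-\theta)$. This gives $|\theta|<1$, and together with the law of reflection it gives (c). ∎

In particular, *only finitely many consecutive chords can cut off the same vertex of nonzero angle.*

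## 3 On a class of unbounded billiards

**Proposition 2.** Let $q>2$ and $\lambda\ne0$, or let $1<q<2$ and $0<\lambda\le\lambda_*$. Then every orbit has finitely many reflections, and almost every orbit is defined for all $\xi$.

*Proof.* No vertex has zero angle, so an orbit with infinitely many reflections has infinitely many switches. By time reversal we may assume that they occur in forward time. For $\lambda=\lambda_*$ no switch is possible.

For $\lambda<\lambda_*$, some angle is negative by (2.4) and the value of $\theta_0$. Call a vertex *active* if $|\theta|<1$. A switch requires two active vertices. If two active angles are positive, then the third vertex is active too, since the $\theta_j$ add up to $1$. Three cases remain.

*Case 1: $\lambda<\lambda_*$ and all three vertices are active.* Exactly one angle is negative. Thus $T$ is a plane wedge with apex $Z_*$, whose tip is cut off by the finite side.

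Reflections cannot accumulate in finite time, since they would have to accumulate at a vertex, contrary to Lemma 3(c). Consider the scalar product $\langle Z-Z_*,Z_\xi\rangle$. It has derivative $1$ between reflections, is continuous at the two infinite sides, and jumps upward at the finite side. Hence $|Z-Z_*|\to\infty$. The finite side is eventually no longer hit, so the switches stop.

*Case 2: $\lambda<\lambda_*$ and exactly two vertices are active, with $\theta>0>\theta'$.* Every second reflection takes place on the side $M$ that joins them. At these reflections, measure the angle of the outgoing velocity with the normal, counted positive toward the first vertex. By Lemma 3(c), it decreases by $2\pi\theta$ or by $2\pi|\theta'|$ between successive visits to $M$. It is bounded, so there are finitely many visits.

*Case 3: all active angles are negative.* This covers $\lambda>\lambda_*$, where $T$ is given by Lemma 2(c). It also covers $\lambda<\lambda_*$ with two negative active angles. In that case the third vertex $O$ has angle $\pi\theta''>\pi$. The table is then the sector $0\le\vartheta\le\pi\theta''$ with a half-plane removed, because that region is a generalized triangle with the same angles.

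In both tables the sides occupy disjoint ranges of $\vartheta$, in their natural order. A switch can occur only on a side $M$ that is a complete line, at a distance $d>0$ from $O$. The chords before and after a switch move around $O$ in the same sense, so their angular momenta about $O$ have the same sign. The sum of their velocities is tangent to $M$. Measured in the sense of the motion, the sum of their angular momenta is therefore $2d\sin\chi_{k+1}$.

Thus $\chi_{k+1}>0$ after every switch. Since $\chi_{k+1}=\pi\theta-\chi_k$ with $\theta<0$, a switch requires $\chi_k<0$. But $\chi$ increases between switches, so there is at most one switch.

This proves the first assertion. An orbit that cannot be continued therefore ends with a finite straight segment. For $\lambda\ne\lambda_*$, the shape of $T$ shows that this segment ends at a vertex of positive angle or at $O$.

For $\lambda=\lambda_*$ it may also end as $w\to p$. Here $Z$ is an incomplete gamma function, and with a suitable additive constant $Z\sim U/(\nu p)$ as $w\to p$ in the closed half-plane. So $\log Z$ is unbounded along every path tending to $p$, and a finite limit of $Z$ must be $0$.

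In all cases the orbit reaches one of finitely many points after finitely many reflections. Such orbits form a null set. ∎

The spiral of Lemma 2(b) needs a different argument. It has attracting self-similar orbits, like the attracting closed geodesics of dilation surfaces [14], and these control one end of an orbit. The difficulty is to control the other end.

**Proposition 3.** Let $1<q<2$ and $\lambda>\lambda_*$. There is a set of positive measure of orbits that are defined for all $\xi$ and satisfy $|Z|\to\infty$ as $\xi\to\pm\infty$.

*Proof.* Here $0<\gamma<\pi$ and $\rho>1$. Scale the table so that the side $S_n=A_nA_{n+1}$ has length $\rho^n$.

*Step 1: a trapping region.* Suppose that an orbit leaves $S_n$ at distance $\sigma_n$ from $A_n$, at an angle $\phi_n$ with the direction $A_nA_{n+1}$. If it next hits $S_{n+1}$, the sine rule gives
$$
\phi_{n+1}=\gamma-\phi_n,\qquad \sigma_{n+1}\sin\phi_{n+1}=(\rho^n-\sigma_n)\sin\phi_n .
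$$
Define
$$
\delta_n=\rho^{-n}\sigma_n\sin\phi_n-\frac{\rho\sin(\gamma-\phi_n)-\sin\phi_n}{\rho^2-1}.
$$
The recursion becomes $\delta_{n+1}=-\delta_n/\rho$.

The values $\phi=\gamma/2$, $\delta=0$ give $\sigma_n=\rho^n/(1+\rho)$. The corresponding chord joins a point $X\in S_0$ to $\Lambda X\in S_1$. It lies in $T$ and avoids $O$, being a diagonal of the convex quadrilateral with vertices $O,X,A_1,\Lambda X$.

By continuity and self-similarity, there is $\varepsilon>0$ with the following property. An orbit with $|\phi_0-\gamma/2|<\varepsilon$ and $|\delta_0|<\varepsilon$ hits $S_1,S_2,\dots$ in turn, and its $n$th chord stays at a distance comparable to $\rho^n$ from $O$. In particular it exists for all forward time, and $|Z|\to\infty$.

Let $W$ be the nonempty open set of states $(\sigma,\phi)$ on $S_0$ with
$$|\phi-\gamma/2|<\varepsilon,\qquad \varepsilon/\rho<\delta<\varepsilon .$$
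After an orbit meets $\bigcup_k\Lambda^kW$, all its later states have $|\delta|<\varepsilon/\rho$. So **every orbit meets this union at most once**.

*Step 2: counting singular orbits.* Call $O$ and the $A_n$ singular points. For fixed $\sigma$, list the angles $\phi^{(j)}$ for which $(\sigma,\phi^{(j)})\in W$ and the backward orbit ends at a singular point after finitely many reflections. Let $L_j$ be the lengths of these backward orbits.

Rays that issue from one singular point and have the same sequence of reflections unfold to a pencil of lines. Their initial angle $\omega$ satisfies $|d\omega|=\sin\phi\,|d\sigma|/L$. Hence
$$I=\int_{S_0}\sum_j\frac{\sin\phi^{(j)}}{L_j}\,d\sigma$$
is the total angular measure of the rays that issue from singular points and reach $W$.

A power of $\Lambda$ moves each such ray to one that issues from $A_0$, or from $O$ into the triangle $OA_0A_1$. Distinct rays have distinct images, because an image meets only one of the sets $\Lambda^kW$. Therefore
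$$I\le(\pi-\gamma)+\gamma=\pi.$$
So $\sum_j1/L_j<\infty$ for almost every $\sigma$. By the Borel–Cantelli lemma, almost every $(\sigma,\phi)\in W$ has the following property.

$(*)$ The angle $\phi$ is none of the $\phi^{(j)}$, and for each $C$ the inequality $|\phi-\phi^{(j)}|\le C/L_j$ holds for only finitely many $j$.

*Step 3: the backward orbit.* Fix a state satisfying $(*)$, and parametrize its backward orbit by length $\tau\in[0,\tau_{\max})$. If $\tau_{\max}<\infty$, the orbit converges to a singular point. This point is not one of the $A_n$, by Lemma 3(c) and $(*)$, so it is $O$.

Suppose that the conclusion fails for this orbit. Whether or not $\tau_{\max}$ is finite, there are then times $\tau_k\to\tau_{\max}$ such that $b_k=|Z(\tau_k)|$ is bounded and $b_k/\tau_k\to0$.

Unfold the chain of triangles $OA_nA_{n+1}$ crossed up to time $\tau_k$. Each has diameter at most $C_1(1+\tau_k)$. Indeed, $|Z|\le|Z(0)|+\tau$, and a segment that starts on a side sweeps a polar angle less than $\pi$, so it crosses a bounded number of triangles.

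The last triangle has a copy of $O$ as a vertex. For large $k$, the direction of this vertex from the starting point differs from that of the unfolded orbit by at most $2b_k/\tau_k$.

The directions that cross the same edges of the chain form an open interval containing $\phi$, and each endpoint of this interval is the direction of a ray that ends at a vertex of the chain. Either the copy of $O$ lies in a direction inside the interval, and is then reached by a ray, or an endpoint lies between its direction and $\phi$. In both cases we obtain a singular backward orbit, of angle $\phi'$ and length $L$, with
$$0<|\phi'-\phi|\le 2b_k/\tau_k,\qquad L\le C_2(1+\tau_k).$$
Since $W$ is open, $\phi'$ is one of the $\phi^{(j)}$ when $k$ is large. The products $|\phi'-\phi|\,L$ are bounded, and $\phi'\to\phi$. Infinitely many $j$ therefore violate $(*)$, a contradiction.

Thus almost every state of $W$ has the required properties. Its images under the flow fill a set of positive measure. ∎

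## 4 Applications to the NRT nonlinear Schrödinger equation

### 4.1 The general case $\Xi(\psi,\psi')$

For a given $q$, any analytic source can be written locally, where $\psi\neq0$, as
$$
\Xi=\psi^{q-1}f(\psi,\psi^{1-q}\psi'). \tag{4.1}
$$
The auxiliary equation is obtained by varying $\psi$ in the Lagrangian of [4, 5]. It is the adjoint of the linearization of (1.2):
$$
\psi^{1-q}\Phi''+\big((v-\Xi_{\psi'})\Phi\big)'+\Xi_\psi\Phi=0. \tag{4.2}
$$
For $\Xi=\Xi(\psi)$ this is the traveling wave reduction of the second equation in (1.1).

**Theorem 1.** Let $dz=\psi^{1-q}ds$, and let dots denote $d/ds$. Equation (1.2) with source (4.1) becomes
$$
\ddot\psi-v\dot\psi+f(\psi,\dot\psi)=0, \tag{4.3}
$$
which does not contain $q$. Solutions for $q$ and $\bar q$ with the same $f$ therefore correspond locally through
$$\psi_{\bar q}(\bar z)=\psi_q(z),\qquad d\bar z=\psi_q^{\,q-\bar q}dz.$$
Where $\dot\psi\ne0$, the general solution of (4.2) is
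$$
\Phi=E\dot\psi\left(C_1+C_2\int\frac{\psi^{1-q}}{E\dot\psi^2}\,ds\right),\qquad E=\exp\int(f_{\dot\psi}-v)\,ds. \tag{4.4}
$$

*Proof.* Since $u\psi'=\dot\psi$, multiplying (1.2) by $u=\psi^{1-q}$ gives (4.3).

Let $\mathcal L\eta=(u\eta)''+(\Xi_{\psi'}-v)\eta'+\Xi_\psi\eta$. Differentiating (1.2) gives $\mathcal L\psi'=0$, and (4.2) reads $\mathcal L^*\Phi=0$. As $\Xi_{\psi'}=f_{\dot\psi}$, Lagrange's identity gives
$$
-\psi'\,\mathcal L^*\Phi=\Big[u^{-1}\big(\Phi\ddot\psi-\dot\psi\dot\Phi+(f_{\dot\psi}-v)\dot\psi\Phi\big)\Big]'.
$$
The bracket vanishes for $\Phi=E\dot\psi$. The Wronskian of (4.2) with respect to $z$ is a multiple of $E$, and reduction of order gives (4.4). ∎

**Remark 1.** The shifts found in [2] correspond to $f=v\dot\psi-\dot\psi^2\,\bar g(\dot\psi)/\psi$, with $\bar g$ arbitrary, and to $f=\lambda\psi$ and $f=0$. The shift does not preserve the real $\xi$-axis, so it does not transport solitary waves from one value of $q$ to another.

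**Corollary 1.** For $\Xi=\lambda\psi^q$, the general auxiliary field of a nondegenerate solution is given by
$$
\psi\Phi=\frac{C_1P+C_2\big(\psi^{1-q}+(q-1)zP\big)}{P^2-vP+\lambda}. \tag{4.5}
$$

*Proof.* Here $E=e^{-vs}$ and $P=\dot\psi/\psi$. By (4.3), the function $\dot\psi^2-\psi\ddot\psi=\psi^2Q(P)$ is a nonzero constant multiple of $e^{vs}$. Moreover,
$$\frac{d}{ds}\left(\frac{\psi^{2-q}}{\dot\psi}+(q-1)z\right)=\frac{\psi^{1-q}(\dot\psi^2-\psi\ddot\psi)}{\dot\psi^2}.$$
This evaluates the integral in (4.4). Renaming the constants gives (4.5). ∎

The NRT probability density is proportional to the real part of (4.5).

### 4.2 The constant potential $\Xi=\lambda\psi^q$

**Theorem 2.** Let $q\in\mathbb R\setminus\{1,2\}$, $\lambda\in\mathbb R$ and $v\ne0$.

(i) If $q<1$, there are no solitary waves.

(ii) If $1<q<2$ and $\lambda\le0$, the solitary waves are exactly the Lorentzian waves.

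(iii) Suppose that $1<q<2$ and $0<\lambda\le\lambda_*$, or that $q>2$ and $\lambda\ne0$. Then almost every initial datum generates a wave, and every wave is solitary. At each end,
$$|\psi|\sim C|\xi|^{-1/(q-1)}\qquad\text{or}\qquad|\psi|\sim C|\xi|^{-1/(q-2)}. \tag{4.6}$$
The second rate occurs only if $q>2$. For a non-Lorentzian wave, the first occurs only if $0<\lambda\le\lambda_*$.

(iv) If $1<q<2$ and $\lambda>\lambda_*$, a set of initial data of positive measure generates non-Lorentzian solitary waves.

(v) If $q>2$, then for every $\lambda$ a nonempty open set of initial data generates solitary waves with the second rate in (4.6) at both ends.

*Proof.* Degenerate solutions were described in Section 2.1, so we consider nondegenerate ones, normalized as in Proposition 1.

*Parts (i) and (ii) for $\lambda\le\lambda_*$.* The function $|U|$ is continuous and positive on $T$. Along a solitary wave it tends to $0$ if $q<1$, and to $\infty$ if $q>1$. So $P$ leaves every compact subset of $T$ and, by connectedness, tends to a root of $Q$ or to $\infty$. If $\lambda=0$, it cannot tend to the root $0$, where $U$ is finite and nonzero. One of the two alternatives of Lemma 1 therefore holds.

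If $q<1$, alternative (a) contradicts $u\to0$, and (b) is impossible. If $1<q<2$ and $\lambda\le0$, then (b) is again impossible. So is (a), because $\theta_1,\theta_2\ge0$ and $U$ is bounded near both roots.

*Part (i) for $\lambda>\lambda_*$.* By Lemma 3(a) the orbit has at most one reflection, so $|Z|\to\infty$. If the wave were solitary, then $U\to0$ and $|Z/U|\to\infty$. Lemma 2(a) would give $P\to\infty$, contrary to Lemma 1(b).

*Part (iii).* By Proposition 2, almost every datum generates a wave, and each end of every wave is a straight ray. Along this ray $|Z|\to\infty$.

If $\lambda\le\lambda_*$, then $Z$ is continuous on $T$, so $P$ tends to a root of $Q$ or to $\infty$. The roots are nonzero. If $\lambda<0$, they are vertices of positive angle, near which $Z$ is bounded, so $P\to\infty$.

If $\lambda>\lambda_*$, the ray goes to infinity with bounded polar angle in the table of Lemma 2(c). It must do so through the gap between two consecutive half-planes. It therefore tends to a vertex, which means that $P\to\infty$.

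In each case Lemma 1 gives (4.6) with the stated restrictions.

*Part (iv).* Along the orbits of Proposition 3 we have $|u|=|U|\ge C|Z|\to\infty$, by Lemma 2(a). They are therefore solitary waves. The map $(u,P)\mapsto(Z,c)$ is a local diffeomorphism. Restoring the scale $|c|$ thus gives a set of data of positive measure.

*Part (v).* Choose $R$ so that the error term in (2.3) has modulus at most $1/4$ for $|P|\ge R$. Put $\Omega=P^{\nu-1}$. Take data for which $|\Omega(0)|>2R^{\nu-1}$ and the angle between $\Omega(0)$ and $K$ lies in $(\pi/3,2\pi/3)$. These data form an open set, which is nonempty because $u(0)$ is free. As long as $|P|\ge R$,
$$
|\Omega(\xi)|\ge|\Omega(0)+K\xi|-\tfrac14|K\xi|\ge\tfrac12|\Omega(0)|+\tfrac14|K\xi| .
$$
Hence $|P|$ never falls to $R$. Since $\Omega_\xi$ is bounded, the solution exists for all $\xi$, and $P\to\infty$ at both ends. Lemma 1(b) completes the proof. ∎

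**Corollary 2.** For $q\neq1,2$ and any $\lambda$ and $v\ne0$, square-integrable solitary waves exist if and only if $1<q<4$. For $3\le q<4$ none of them is Lorentzian.

*Proof.* For $1<q<3$ use the Lorentzian waves, and for $2<q<4$ use (v). For $q<1$ use (i). For $q\ge4$, every solitary wave has one of the rates (4.6). This follows from (iii) if $\lambda\neq0$, and from the first paragraph of the proof of (i) and (ii) if $\lambda=0$. Neither rate is square-integrable. ∎

In the range where only the Lorentzian waves decay, the other waves carry the full dynamics of triangular billiards.

**Corollary 3.** Let $1<q<2$ and $\lambda<0$. The non-Lorentzian waves are the complete billiard orbits in the Euclidean triangle with angles $\pi(2-q)$, $\pi\theta_1$, $\pi\theta_2$. Every non-equilateral triangle occurs. A wave satisfies $0<\inf|\psi|\le\sup|\psi|<\infty$ if and only if it is non-Lorentzian and its orbit is periodic.

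*Proof.* By (2.4), the pair $(\theta_1,\theta_2)$ takes all values with $\theta_1>\theta_2>0$ and $\theta_1+\theta_2<1$. The function $|U|^{-1/\nu}$ tends to $0$ at one vertex and to $\infty$ at the other two. The bounds therefore say that the orbit stays away from the vertices. By [15], every complete billiard orbit in a polygon is periodic or has a vertex in its closure. ∎

**Remark 2.** Periodic orbits exist in acute triangles (Fagnano's orbit) and in triangles whose angles are rational multiples of $\pi$ [16]. The preprint [17] announces their existence in every polygon. With that result, periodic waves exist throughout the range of Corollary 3.

**A simple example.** Let $q\ne3$, and put
$$\lambda=\frac{(2-q)v^2}{(3-q)^2},\qquad p=\frac{(2-q)v}{3-q}.$$
The roots of $Q$ are $p$ and $p/(2-q)$. With $\zeta=\xi-\xi_0$, $\xi_0\notin\mathbb R$ and $B\neq0$, direct substitution shows that (2.1) is solved by
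$$
P=p+B\zeta^{1/(q-2)},\qquad \psi^{1-q}=-i\zeta\Big[(q-1)p+(q-2)B\zeta^{1/(q-2)}\Big].
$$
For almost every $(\xi_0,B)$ the bracket has no real zero, so this is a wave. It has the first rate in (4.6) when $1<q<2$, and the second when $q>2$. For $q=7/2$ it decays like $|\xi|^{-2/3}$ and is square-integrable. The Lorentzian waves for this $q$ decay like $|\xi|^{-2/5}$ and are not.

## 5 Conclusions and open problems

Reading the inverse Sundman transformation as a conformal map turns the local solution of [2] into a global description. We have decided, for all $q\ne1,2$, $\lambda$ and $v\ne0$, whether non-Lorentzian solitary waves exist and whether square-integrable ones exist. We have also extended the shift in $q$ to arbitrary sources and found the auxiliary field.

For $1<q<2$ and $\lambda>\lambda_*$, Theorem 2 gives a set of solitary waves of positive measure but does not identify all of them. Not every wave need be solitary there. For $q=3/2$ the sides $S_{n-1}$ and $S_{n+1}$ are parallel, and periodic orbits run between them. We do not know whether almost every wave is solitary in this range.

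Weak solutions that pass through zeros of $\psi$, the stability of the new waves, and the application of GSTs to higher order equations have not been considered here.
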